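\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
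\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A One-Row Proof of the Mesoscopic CLT\\ for Block Correlated Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kr\"uger and Nemish that the linear eigenvalue
statistics of block correlated random matrices have universal Gaussian fluctuations on
every mesoscopic scale in the bulk. The argument removes a single row and computes one
covariance. It treats both symmetry classes together and needs no cumulant expansion,
fluctuation averaging or multi-resolvent local law. The only a priori estimate is a weak
local law, whose proof is included.
\end{abstract}

\section{Introduction}

The eigenvalues $\lambda_i$ of a large Hermitian random matrix are very rigid. For a
smooth function $f$, the linear statistic $\sum_i f(\lambda_i)$ typically has Gaussian
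fluctuations that stay bounded as the dimension $N$ grows. This is known for invariant
ensembles \cite{Joh}, Wigner matrices \cite{KKP,LP,Shc} and many other models, with a
variance that depends on the model.

Most of this dependence disappears on mesoscopic scales, that is, for
$f(x)=g((x-E_0)/\eta)$ with $E_0$ in the bulk of the spectrum and $N^{-1}\ll\eta\ll1$.
The limiting variance is then determined by $g$ and the symmetry class. Such central limit
theorems (CLTs) have been obtained for Gaussian matrices \cite{BK}, Wigner matrices
\cite{HK,LS}, and matrices with a variance profile \cite{LX,LLS,Ria}.

Kr\"uger and Nemish \cite{KN} proved the mesoscopic CLT for linear pencils of i.i.d.\
matrices. These have correlated entries and may contain large zero blocks. Their proof
starts from the optimal local law of \cite{AEKN} and a cumulant expansion. It goes on to
prove a local law for products of two resolvents, which requires perturbation theory for
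a nearly singular operator. A second law of this kind is needed in the real case.
Erd\H{o}s and Lee \cite{EL} have since treated long-range correlations, again through
cumulant expansions and multi-resolvent local laws. They assume a fullness condition that
excludes zero blocks.

In this paper we prove the theorem of \cite{KN}, in its full generality, by an elementary
argument. It rests on four observations.
\begin{itemize}
\item The block rows are exchangeable, and only expectations have to be computed. We can
therefore work with the first row throughout, and never need to show that a product of
resolvents concentrates.
\item Multiplied by $\eta$, the expected product of two resolvents is almost annihilated
by a \emph{fixed} operator on a space of fixed dimension. The kernel has dimension at most
one, and the resolvent identity supplies the missing coordinate.
\item The real case differs from the complex one by a single extra pairing, which a
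transposition turns into the pairing already present.
\item The hypothesis on the model forces the self-energy operator to increase the rank of
positive matrices. This quickly gives the stability of the Dyson equation.
\end{itemize}

Several ingredients are borrowed. The differential equation for the characteristic
function goes back to Lytova and Pastur \cite{LP}, and we combine it with the
Helffer--Sj\"ostrand formula as in \cite{LS,KN}. The reduction to the first row is
Shcherbina's method \cite{Shc} for global statistics of Wigner matrices, and her proof is
the one closest to ours. Schur complement equations for two resolvents appear in
\cite{LX,LLS,Ria,KN}, and the resolvent identity is used to handle the unstable direction
in \cite{CES,KN}. The sources for the two appendices are given there. Our contribution is
to show that the one-row method reaches all mesoscopic scales, and handles the block
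structure, with so little input. Since it relies on exchangeability, it does not cover
the models of \cite{EL}.

\section{Model and results}

\textbf{The model.}
Fix $d,n\in\NN$ and matrices $K_0=K_0^*,L_1,\dots,L_d\in\CC^{n\times n}$. Let
$\Xb_\alpha=(x^{(\alpha)}_{pq})_{p,q=1}^N$, $1\le\alpha\le d$, be independent matrices,
each with i.i.d.\ entries, such that
\[
 \EE x^{(\alpha)}_{11}=0,\qquad \EE|x^{(\alpha)}_{11}|^2=\frac1N,\qquad
 \EE|\sqrt N x^{(\alpha)}_{11}|^k\le c_k\quad(k\ge3).
\]
We consider
\begin{equation}\label{eq:H}
 \Hb=K_0\otimes\Ib_N+\sum_{\alpha=1}^d
 \big(L_\alpha\otimes\Xb_\alpha+L_\alpha^*\otimes\Xb_\alpha^*\big).
\end{equation}
In the real symmetric case ($\beta=1$), all of $K_0,L_\alpha,\Xb_\alpha$ are real. In the
complex Hermitian case ($\beta=2$), the real and imaginary parts of $x^{(\alpha)}_{11}$
are independent and have equal variances, so that $\EE(x^{(\alpha)}_{11})^2=0$.

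\medskip\noindent
\textbf{Preliminary results about the Dyson equation.}
Define the self-energy operator by
$\Gamma[R]:=\sum_\alpha(L_\alpha RL_\alpha^*+L_\alpha^*RL_\alpha)$. For each $z$ in the
upper half-plane $\CC_+$, the matrix Dyson equation
\begin{equation}\label{eq:MDE}
 -M^{-1}=z-K_0+\Gamma[M]
\end{equation}
has exactly one solution $M=M(z)\in\CC^{n\times n}$ with $\Im M>0$. This solution is
analytic in $z$ and satisfies $\|M(z)\|\le1/\Im z$; see \cite[Theorem~2.1]{HRS} and
\cite[Proposition~2.1]{AEK20}. In the lower half-plane we set $M(z):=M(\bar z)^*$. For
$\beta=1$, uniqueness implies $M(z)^t=M(z)$. The density of states is
$\rho(x):=\lim_{y\downarrow0}(n\pi)^{-1}\Tr\Im M(x+\ii y)$. As in \cite{KN}, we assume
that $\Gamma$ is \emph{$L$-flat}:
\begin{itemize}
\item[\textbf{(A)}] There are $L\in\NN$, $c>0$ and a matrix
$A=(a_{kl})\in\{0,1\}^{n\times n}$ with unit diagonal such that all entries of $A^L$ are
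positive and, for every $R=(r_{kl})\ge0$,
\[
 \Gamma[R]\ge c\sum_{k,l=1}^n a_{kl}\,r_{kk}E_{ll}.
\]
\end{itemize}
Here $E_{kl}$ are the matrix units. For invertible $M_1,M_2$ we write
\[
 \Bc_{M_1,M_2}[R]:=M_1^{-1}RM_2^{-1}-\Gamma[R].
\]

\begin{pr}\label{pr:MDE}
Assume \textbf{(A)} and $0<\rho(E_0)<\infty$. There is $\delta>0$ with the following
properties.
\begin{itemize}
\item[(i)] $M$ extends analytically from $\CC_+$ to the disc $|z-E_0|<2\delta$. Its value
$M_0$ at $E_0$ solves \eqref{eq:MDE}, and $P:=\Im M_0$ is positive definite.
\item[(ii)] $M(z)$ and the inverse of the operator $R\mapsto R-M(z)\Gamma[R]M(z)$ are
bounded on the set $\{|\Re z-E_0|\le\delta,\ \Im z\ge0\}$.
\item[(iii)] $\Bc_{M_0,M_0}$ and $\Bc_{M_0^*,M_0^*}$ are invertible, while
$\Bc_{M_0,M_0^*}$ and $\Bc_{M_0^*,M_0}$ have kernel $\CC P$.
\end{itemize}
\end{pr}

We prove this in Appendix~\ref{app:MDE}. The following is the main theorem of \cite{KN}.

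\begin{thm}\label{thm:main}
Let $\Hb$ be given by \eqref{eq:H} with $\beta\in\{1,2\}$, and assume \textbf{(A)}. Let
$g\in C_c^2(\RR)$ be real-valued, $\gamma\in(0,1)$ and $0<\rho(E_0)<\infty$. Put
$f_N(x):=g(N^\gamma(x-E_0))$. Then $\Tr f_N(\Hb)-\EE\Tr f_N(\Hb)$ converges in
distribution to a centered Gaussian variable with variance
\[
 V[g]:=\frac1{2\beta\pi^2}\int_\RR\int_\RR\frac{(g(x)-g(y))^2}{(x-y)^2}\,dx\,dy .
\]
\end{thm}

\begin{rem}
The proof also gives a rate. For every $\tau>0$, the characteristic functions converge
locally uniformly with error $O\big(N^\tau(N^{-\gamma}+N^{-(1-\gamma)/2})\big)$.
\end{rem}

\noindent
\textbf{Structure of the proof.}
Section~\ref{sec:not} expresses the linear statistic through the resolvent.
Section~\ref{sec:row} shows that its dependence on the first row is, to leading order,
linear in a centered quadratic form $Z$. The covariance of $Z$ is found in
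Section~\ref{sec:two}. In Sections~\ref{sec:loop} and~\ref{sec:end} we deduce and solve
the equation for the characteristic function. Appendix~\ref{app:LL} contains the weak
local law. Apart from classical tools, we quote only the facts about \eqref{eq:MDE} stated
before \textbf{(A)} and the moment inequality \eqref{eq:BS} for quadratic forms.

\section{Real symmetric and complex Hermitian cases}

\subsection{Notation and preliminary reductions}\label{sec:not}

For a random matrix $X$ and a deterministic $a>0$, we write $X\prec a$ or $X=O_\prec(a)$
if
\[
 (\EE\|X\|^k)^{1/k}\le C_{k,\tau}N^\tau a\qquad\text{for all }k\in\NN,\ \tau>0 .
\]
Such bounds can be multiplied, integrated over parameters, and passed through conditional
expectations. They are always uniform in the spectral parameters, and in $t\in\RR$ and
$B\in\CC^{n\times n}$ on bounded sets. The notation $a\lesssim b$ means $a\le Cb$, and $N$
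is assumed large.

We regard $\Rb\in\CC^{n\times n}\otimes\CC^{N\times N}$ as an $N\times N$ array of
$n\times n$ blocks $R_{pq}$, and identify $B\in\CC^{n\times n}$ with $B\otimes\Ib_N$. The
average of the diagonal blocks satisfies
\begin{equation}\label{eq:rank}
 \la\Rb\ra:=\frac1N\sum_pR_{pp}\in\CC^{n\times n},\qquad
 \|\la\Rb\ra\|\le\frac{\rank\Rb}N\,\|\Rb\| .
\end{equation}
The law of $\Hb$ is invariant under permutations of the block indices. Call a function $F$
of $\Hb$ \emph{symmetric} if these permutations leave it unchanged. If $\Rb$ is a product
of resolvents of $\Hb$ and matrices $B$, then all $R_{pp}$ have the same law, and
\begin{equation}\label{eq:exch}
 \EE[F R_{11}]=\EE[F\la\Rb\ra]\qquad\text{for symmetric }F .
\end{equation}

\medskip\noindent
\textbf{Removing one row.}
Let $\EE_1$ denote the expectation over the first rows and columns of the $\Xb_\alpha$. A
superscript $\circ$ will mark quantities that do not depend on these entries. Let $\Yb$ be
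the column with blocks $Y_1:=0$ and $Y_p:=H_{p1}$ for $p\ge2$. The blocks $Y_2,\dots,Y_N$
are i.i.d., centered and independent of $H_{11}$, and
\begin{equation}\label{eq:Y}
 \EE[Y_p^*RY_p]=\frac1N\Gamma[R],\qquad\qquad
 \EE[Y_p\otimes Y_p]=0\quad\text{if }\beta=2 .
\end{equation}
Let $\Gb=(\Hb-z)^{-1}$. Let $\Gb^\circ$ be the resolvent of the minor $(H_{pq})_{p,q\ge2}$,
padded with a zero first block row and column. Schur's formulas read
\begin{gather}
 G_{11}^{-1}=H_{11}-z-\Yb^*\Gb^\circ\Yb,\qquad
 G_{1p}=-G_{11}(\Yb^*\Gb^\circ)_p,\qquad G_{p1}=-(\Gb^\circ\Yb)_pG_{11}\quad(p\ge2),
 \label{eq:schur}\\
 G_{pq}-G^\circ_{pq}=G_{p1}G_{11}^{-1}G_{1q}\qquad(p,q\ge1).\label{eq:minor}
\end{gather}
In particular, $\Gb-\Gb^\circ$ has rank at most $n$ and norm at most $2/|\Im z|$. Put
\[
 D:=\la\Gb\ra-M,\qquad D^\circ:=\la\Gb^\circ\ra-M,\qquad
 Z:=\Yb^*\Gb^\circ\Yb-\Gamma[\la\Gb^\circ\ra]-(H_{11}-K_0),
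\]
and $\Psi:=(N|\Im z|)^{-1/2}$. From \eqref{eq:MDE} and \eqref{eq:rank}--\eqref{eq:minor}
we get
\begin{equation}\label{eq:Delta}
 \Delta:=M^{-1}-G_{11}^{-1}=Z+\Gamma[D^\circ],\qquad \EE_1Z=0,\qquad
 \|D-D^\circ\|\le2n\Psi^2 .
\end{equation}

\begin{pr}[Weak local law]\label{pr:LL}
Fix $\nu\in(0,1)$. For $|\Re z-E_0|\le\delta$ and $N^{-1+\nu}\le|\Im z|\le1$, each of
$G_{11}-M$, $D$, $D^\circ$, $Z$ and $\Delta$ is $O_\prec(\Psi)$.
\end{pr}

The standard short proof is given in Appendix~\ref{app:LL}. We will not need the optimal
bound $D\prec\Psi^2$.

\medskip\noindent
\textbf{Rescaling.}
Set
\[
 \eta:=N^{-\gamma},\qquad\psi:=(N\eta)^{-1/2},\qquad\eps:=\psi+\eta,\qquad
 y_0:=\psi^{3/2}.
\]
For the rest of this section, $\Gb(u)$, $M(u)$, $Z(u)$, etc.\ denote the values at
$z=E_0+\eta u$. With $y_u:=|\Im u|$, the error parameter becomes $\Psi_u=\psi y_u^{-1/2}$.
Choose $\sigma$ such that $g$ is supported in $[-\sigma,\sigma]$, and let
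\[
 \Omega:=\{|\Re u|\le\sigma,\ y_0\le y_u\le2\},\qquad
 \widetilde\Omega:=\{|\Re u|\le\sigma+1,\ y_0/2\le y_u\le3\}.
\]
On $\widetilde\Omega$ we have $N|\Im z|\ge\frac12(N\eta)^{1/4}$, so
Proposition~\ref{pr:LL} applies and $\Psi_u\le1$. By Cauchy's formula, a bound for an
analytic function on $\widetilde\Omega$ gives a bound for its derivative on $\Omega$, at
the cost of a factor $1/y_u$. Let $m_u:=M_0$ if $\Im u>0$ and $m_u:=M_0^*$ if $\Im u<0$.
By Proposition~\ref{pr:MDE},
\begin{equation}\label{eq:m}
 M(u)^{\pm1}=m_u^{\pm1}+O(\eta),\qquad\partial_uM(u)^{-1}=O(\eta)
 \qquad\text{on }\widetilde\Omega .
\end{equation}

Fix an even smooth function $\chi$ that equals $1$ on $[-1,1]$ and is supported in
$[-2,2]$. For $u=x+\ii y$ put $\tilde g(u):=(g(x)+\ii yg'(x))\chi(y)$ and
\[
 \omega(u):=\frac1\pi\,\partial_{\bar u}\tilde g(u)
 =\frac{\ii}{2\pi}\Big(yg''(x)\chi(y)+(g(x)+\ii yg'(x))\chi'(y)\Big).
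\]
Then $\omega(\bar u)=\overline{\omega(u)}$ and $|\omega(u)|\lesssim y_u$. Hence
\begin{equation}\label{eq:log}
 \int_\Omega|\omega(u)|\,y_u^{-2}\,d^2u\lesssim\log N\prec1 .
\end{equation}
We replace the linear statistic by the real, symmetric random variable
\[
 S:=\int_\Omega\omega(u)\,N\eta\Tr D(u)\,d^2u,
\]
and we write $\ef:=e^{\ii tS}$ and $\varphi=\varphi(t):=\EE\ef$.

\begin{lem}\label{lem:cut}
There is a deterministic $b_N$ such that $\Tr f_N(\Hb)=S+b_N+O_\prec(\psi)$.
\end{lem}

\begin{proof}
The Helffer--Sj\"ostrand formula $g(s)=\int_\CC\omega(u)(s-u)^{-1}d^2u$ gives
$\Tr f_N(\Hb)=\int_\CC\omega(u)\,\eta\Tr\Gb(u)\,d^2u$. The integral over $\Omega$ is $S$
plus a constant. The remainder equals
\[
 -\frac\eta\pi\int_\RR g''(x)\int_0^{y_0}y\Im\Tr\Gb(x+\ii y)\,dy\,dx .
\]
The function $y\mapsto y\Im\Tr\Gb(x+\ii y)$ is positive and nondecreasing, and it is
$O_\prec(Ny_0)$ at $y=y_0$. So the remainder is $O_\prec(N\eta y_0^2)=O_\prec(\psi)$.
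\end{proof}

\subsection{Dependence of $\ef$ on the first row}\label{sec:row}

\begin{lem}\label{lem:row}
Let $\ef^\circ:=e^{\ii t\EE_1S}$ and
$\xi:=\int_\Omega\omega(v)\,\partial_v\Tr(m_vZ(v))\,d^2v$. Then
\[
 \ef=\ef^\circ(1+\ii t\xi)+O_\prec(\psi\eps),\qquad \ef-\ef^\circ\prec\psi .
\]
\end{lem}

\begin{proof}
The determinant of $\Hb-z$ is that of its minor times $\det G_{11}^{-1}$. Taking
logarithmic derivatives in $v\in\Omega$ gives
\[
 \eta\Tr\Gb-\eta\Tr\Gb^\circ=-\Tr(G_{11}\,\partial_vG_{11}^{-1})
 =\Tr(G_{11}\,\partial_v\Delta)-\Tr(G_{11}\,\partial_vM^{-1}).
\]
We have $\partial_v\Delta\prec\Psi_v/y_v$. By Proposition~\ref{pr:LL} and \eqref{eq:m}, we
may replace $G_{11}$ by $m_v$ in the first term and by $M$ in the second, with error
$O_\prec\big((\Psi_v+\eta)\Psi_v/y_v+\eta\Psi_v\big)=O_\prec(\psi\eps y_v^{-2})$. Since
$(1-\EE_1)\Delta=Z$, it follows that
\[
 (1-\EE_1)\,\eta\Tr\Gb(v)=\partial_v\Tr(m_vZ(v))+O_\prec(\psi\eps y_v^{-2}).
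\]
By \eqref{eq:log}, $S-\EE_1S=\xi+O_\prec(\psi\eps)$. Also $\xi\prec\psi$, because
$\partial_vZ\prec\psi y_v^{-3/2}$. Now expand the exponential to first order.
\end{proof}

\subsection{Equation for two resolvents and covariance of $Z$}\label{sec:two}

In this subsection $u,v\in\widetilde\Omega$, and $X\approx X'$ means
$X-X'\prec\eps/(y_uy_v)$. Since $y_u,y_v\le3$, this absorbs all errors of size
$(\Psi_u+\Psi_v+\eps)(y_uy_v)^{-1/2}$. Define the scalar $\kappa=\kappa(u,v)$ by
\begin{equation}\label{eq:kappa}
 \kappa P=\frac{m_u-m_v}{u-v}\quad\text{if }\Im u\Im v<0,\qquad\qquad
 \kappa=0\quad\text{if }\Im u\Im v>0 .
\end{equation}
This is possible because $m_u-m_v=\pm2\ii P$ in the first case. Consider the deterministic
matrices
\[
 T_B(u,v):=\eta\,\EE\big[\ef\,(\Gb(u)B\Gb(v))_{11}\big],\qquad
 T_B^\circ(u,v):=\eta\,\EE\big[\ef^\circ\la\Gb^\circ(u)B\Gb^\circ(v)\ra\big].
\]

\begin{lem}\label{lem:two}
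$\displaystyle T_B\approx T_B^\circ\approx\kappa\varphi\,\frac{\Tr(BP)}{\Tr P}\,P$.
\end{lem}

\begin{proof}
The Ward identity $\eta\Gb\Gb^*=\eta\Gb^*\Gb=\Im\Gb/\Im u$ and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq:ward}
 \eta\,(\Gb(u)B\Gb(v))_{11}\prec(y_uy_v)^{-1/2}.
\end{equation}
By exchangeability the same bound holds for $\eta\la\Gb(u)B\Gb(v)\ra$. The matrix
$\Gb B\Gb-\Gb^\circ B\Gb^\circ$ has rank at most $2n$ and norm $O(\eta^{-2}/(y_uy_v))$.
By \eqref{eq:rank}, removing the first row therefore changes $\eta\la\Gb B\Gb\ra$ by
$O(\psi^2/(y_uy_v))$. Together with \eqref{eq:exch} and $\ef-\ef^\circ\prec\psi$, this
shows $T_B\approx T_B^\circ$.

Next, \eqref{eq:schur} gives the exact identity
\[
 B+\Yb^*\Gb^\circ(u)B\Gb^\circ(v)\Yb
 =G_{11}(u)^{-1}\,(\Gb(u)B\Gb(v))_{11}\,G_{11}(v)^{-1}.
\]
Multiply it by $\eta\ef^\circ$ and take expectations. By \eqref{eq:Y}, the left side
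becomes $\Gamma[T_B^\circ]+O(\eta)$. On the right we use \eqref{eq:ward},
$\ef-\ef^\circ\prec\psi$ and $G_{11}(u)^{-1}=m_u^{-1}+O_\prec(\Psi_u+\eta)$. The result is
$\Gamma[T_B^\circ]\approx m_u^{-1}T_Bm_v^{-1}$, and hence
\[
 \Bc_{m_u,m_v}[T_B]\approx0 .
\]
The operator here is one of the four in Proposition~\ref{pr:MDE}(iii), none of which
depends on $N$. If $\Im u\Im v>0$, it is invertible, and $T_B\approx0$ as claimed.

If $\Im u\Im v<0$, its kernel is $\CC P$. It is then bounded below on traceless matrices,
so $T_B\approx(\Tr T_B/\Tr P)\,P$. By \eqref{eq:exch} and the resolvent identity,
\[
 \Tr T_B=\frac{\EE\big[\ef\Tr\big(B\la\Gb(u)-\Gb(v)\ra\big)\big]}{u-v}
 \approx\kappa\varphi\Tr(BP).
\]
In the last step we used Proposition~\ref{pr:LL}, \eqref{eq:m} and
$|u-v|\ge(y_uy_v)^{1/2}$.
\end{proof}

The symmetry class enters through the next lemma. Put $B^\sharp:=B$ if $\beta=2$, and
$B^\sharp:=B+B^t$ if $\beta=1$.

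\begin{lem}\label{lem:cov}
$\displaystyle N\eta\,\EE\big[\ef^\circ Z(u)\Tr(BZ(v))\big]\approx
\kappa\varphi\,\frac{\Gamma[P]B^\sharp\Gamma[P]}{\Tr P}$.
\end{lem}

\begin{proof}
Write
\[
 Z=(K_0-H_{11})+\sum_p(1-\EE_1)\big[Y_p^*G^\circ_{pp}Y_p\big]
 +\sum_{p\ne q}Y_p^*G^\circ_{pq}Y_q .
\]
The blocks $H_{11}-K_0,Y_2,\dots,Y_N$ are independent and centered. So when we expand
$\EE_1[Z(u)\Tr(BZ(v))]$, products of terms from different groups vanish. After
multiplication by $N\eta$, the first group contributes $O(\eta)$. The second contributes
at most a constant times
\begin{equation}\label{eq:diag}
 \frac\eta N\sum_p\|G^\circ_{pp}(u)\|\,\|G^\circ_{pp}(v)\|\approx0 .
\end{equation}
To justify \eqref{eq:diag}, apply the Cauchy--Schwarz inequality and the bound
\[
 \frac\eta N\sum_p\|G^\circ_{pp}(u)\|^2
 \le\frac{2\eta}N\Big(\sum_p\|G_{pp}(u)\|^2+\|\Gb(u)-\Gb^\circ(u)\|_{\HS}^2\Big)
 \prec\eta+\frac{\psi^2}{y_u^2}\lesssim\frac\eps{y_u^2},
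\]
where $\|\Rb\|_{\HS}^2:=\Tr\Rb^*\Rb$.

In the third group, the term $(p,q)$ of $Z(u)$ can pair only with the terms $(q,p)$ and
$(p,q)$ of $Z(v)$. For $\beta=2$ the latter pairing vanishes by \eqref{eq:Y}. For
$\beta=1$ the $Y_p$ are real and $\Gb^\circ$ is symmetric, so
$\Tr(BY_p^*G^\circ_{pq}Y_q)=\Tr(B^tY_q^*G^\circ_{qp}Y_p)$. In both cases it is enough to
keep the pairing with $(q,p)$ and to replace $B$ by $B^\sharp$.

Let $\mathsf X,\mathsf Y$ be two copies of $\sqrt NY_2$, independent of each other and of
everything else. We restore the terms $p=q$, which is allowed by \eqref{eq:diag}, and
obtain
\begin{equation}\label{eq:pair}
 N\eta\,\EE\big[\ef^\circ Z(u)\Tr(BZ(v))\big]\approx
 \EE\big[\mathsf X^*\,\Phi[\mathsf XB^\sharp\mathsf Y^*]\,\mathsf Y\big],
\end{equation}
where $\Phi$ is the deterministic linear map
\[
 \Phi[R]:=\frac\eta N\sum_{p,q}\EE\big[\ef^\circ G^\circ_{pq}(u)\Tr(RG^\circ_{qp}(v))\big].
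\]
In coordinates, $\Phi[R]_{ij}=\sum_{k,l}R_{lk}\,(T^\circ_{E_{jk}})_{il}$. Since
$\Tr(E_{jk}P)=P_{kj}$, Lemma~\ref{lem:two} shows that $\Phi$ is, up to $\approx$, the map
$R\mapsto\kappa\varphi\,PRP/\Tr P$. Insert this into \eqref{eq:pair} and use
$\EE[\mathsf X^*P\mathsf X]=\EE[\mathsf Y^*P\mathsf Y]=\Gamma[P]$.
\end{proof}

\subsection{Computing $\EE[\ef D]$}\label{sec:loop}

For $u\in\Omega$ let
\[
 h(u):=\int_{\{v\in\Omega\,:\,\Im u\Im v<0\}}\frac{\omega(v)}{(u-v)^2}\,d^2v .
\]
The integrand is $O(|u-v|^{-1})$, so $h$ is uniformly bounded.

\begin{lem}\label{lem:loop}
For $u\in\Omega$,
\[
 N\eta\,\EE[\ef D(u)]=-\frac{2\ii t}\beta\,\varphi\,h(u)\,\frac P{\Tr P}
 +O_\prec(\eps y_u^{-2}).
\]
\end{lem}

\begin{proof}
We omit the argument $u$ where possible. The definition of $\Delta$ gives
$M^{-1}(G_{11}-M)M^{-1}=\Delta+\Delta G_{11}\Delta$. By \eqref{eq:exch} and
\eqref{eq:Delta}, every symmetric $F$ therefore satisfies
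\begin{equation}\label{eq:loop}
 \Bc_{M,M}\big[\EE[FD]\big]
 =\EE[FZ]+\Gamma\big[\EE[F(D^\circ-D)]\big]+\EE[F\Delta G_{11}\Delta].
\end{equation}
The inverse of $\Bc_{M,M}$ is bounded by Proposition~\ref{pr:MDE}. We use \eqref{eq:loop}
twice.

First take $F=\overline{D_{ij}}$, the conjugate of an entry of $D$. Since $\EE_1Z=0$, we
have $\EE[FZ]=\EE[\overline{(D-D^\circ)_{ij}}\,Z]$. All three terms on the right of
\eqref{eq:loop} are thus $O_\prec(\Psi_u^3)$, and so
\begin{equation}\label{eq:var}
 \EE\|D^\circ\|^2\lesssim\EE\|D\|^2+\Psi_u^4\prec\Psi_u^3 .
\end{equation}
Errors of this size are harmless, because
$N\eta\Psi_u^3=\psi y_u^{-3/2}\lesssim\eps y_u^{-2}$. Now take $F=\ef$, multiply
\eqref{eq:loop} by $N\eta$, and consider its three terms.

\emph{The third term.} Replacing $\ef$ by $\ef^\circ$ and $G_{11}$ by $M$ in
$\EE[\ef\Delta G_{11}\Delta]$ costs $O_\prec(\Psi_u^3)$. Moreover,
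\[
 \EE_1[\Delta M\Delta]=\EE_1[ZMZ]+\Gamma[D^\circ]M\Gamma[D^\circ].
\]
Lemma~\ref{lem:cov} with $v=u$, where $\kappa=0$, controls all products of two entries of
$Z$. The last summand is controlled by \eqref{eq:var}. Hence
$N\eta\,\EE[\ef\Delta G_{11}\Delta]\prec\eps y_u^{-2}$.

\emph{The second term.} By \eqref{eq:minor},
$N\Tr(B(D-D^\circ))=\Tr\big(G_{11}^{-1}(\Gb B\Gb)_{11}\big)$ for every $B$. So
\eqref{eq:ward} and Lemma~\ref{lem:two} give
\[
 N\eta\,\EE\big[\ef\Tr(B(D-D^\circ))\big]
 =\Tr\big(M^{-1}T_B(u,u)\big)+O_\prec(\Psi_u/y_u)\prec\eps y_u^{-2}.
\]

\emph{The first term.} Since $\EE[\ef^\circ Z]=0$ and $N\eta\psi\Psi_u=y_u^{-1/2}$,
Lemma~\ref{lem:row} yields
\begin{equation}\label{eq:first}
 N\eta\,\EE[\ef Z(u)]=\ii t\int_\Omega\omega(v)\,\partial_v
 \Big(N\eta\,\EE\big[\ef^\circ Z(u)\Tr(m_vZ(v))\big]\Big)d^2v
 +O_\prec(\eps y_u^{-1/2}).
\end{equation}
We apply Lemma~\ref{lem:cov} with $B=m_v$, for which $B^\sharp=(2/\beta)m_v$. The error in
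that lemma is analytic in $v$ in each half-plane. Its derivative is therefore
$O_\prec(\eps y_u^{-1}y_v^{-2})$, and by \eqref{eq:log} it contributes
$O_\prec(\eps/y_u)$ to \eqref{eq:first}.

The main term vanishes unless $\Im u\Im v<0$. In that case
$\Gamma[P]=m_u^{-1}Pm_v^{-1}$ by Proposition~\ref{pr:MDE}(iii), and
$\Gamma[m_u-m_v]=m_v^{-1}-m_u^{-1}$ by \eqref{eq:MDE} at $E_0$. With \eqref{eq:kappa} we
find
\[
 \Gamma[P]\,m_v\,\kappa\Gamma[P]=m_u^{-1}P\,\frac{m_v^{-1}-m_u^{-1}}{u-v}
 =-\frac{\Bc_{m_u,m_u}[P]}{u-v}.
\]
We differentiate this in $v$ and insert it into \eqref{eq:first}. Collecting the three
terms, we arrive at
\[
 \Bc_{M,M}\big[N\eta\,\EE[\ef D]\big]
 =-\frac{2\ii t}\beta\,\varphi\,h(u)\,\frac{\Bc_{m_u,m_u}[P]}{\Tr P}
 +O_\prec(\eps y_u^{-2}).
\]
By \eqref{eq:m}, $\Bc_{M,M}^{-1}\Bc_{m_u,m_u}[P]=P+O(\eta)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

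By Lemma~\ref{lem:loop} and \eqref{eq:log},
\[
 \varphi'(t)=\ii\int_\Omega\omega(u)\,N\eta\Tr\EE[\ef D(u)]\,d^2u
 =\frac{2t}\beta\,\varphi(t)\int_\Omega\omega(u)h(u)\,d^2u+O_\prec(\eps).
\]
For $u$ and $v$ in opposite half-planes, $\omega(u)\omega(v)(u-v)^{-2}$ is bounded and
compactly supported. We may thus drop the cutoff $y_0$ in the last integral, with error
$O(y_0)=O(\eps)$.

Let $\hat g(k):=\int g(x)e^{\ii kx}dx$. For $u\in\CC_+$ and $v\in\CC_-$ we have
$(u-v)^{-2}=-\int_0^\infty ke^{\ii k(u-v)}dk$, while Stokes' theorem gives
$\int_{\CC_+}\omega(u)e^{\ii ku}d^2u=\hat g(k)/(2\pi\ii)$. Using
$\omega(\bar u)=\overline{\omega(u)}$, we get
\[
 \int_\Omega\omega h\,d^2u+O(\eps)
 =2\int_{\CC_+}\int_{\CC_-}\frac{\omega(u)\omega(v)}{(u-v)^2}\,d^2v\,d^2u
 =-\frac1{2\pi^2}\int_0^\infty k|\hat g(k)|^2dk=-\frac\beta2V[g].
\]
Fubini's theorem applies because $|\omega(u)\omega(v)|\lesssim(y_u+y_v)^2$. The last
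equality follows from Plancherel's theorem and
$\int_\RR|e^{\ii ks}-1|^2s^{-2}ds=2\pi|k|$. We have shown that
\[
 \varphi'(t)=-tV[g]\varphi(t)+O_\prec(\eps)
\]
locally uniformly in $t$. At $t=0$ this says $\EE S\prec\eps$, so by Lemma~\ref{lem:cut}
\[
 \Tr f_N(\Hb)-\EE\Tr f_N(\Hb)=S+O_\prec(\eps).
\]
Integrating the differential equation from $\varphi(0)=1$ gives
$\varphi(t)=e^{-t^2V[g]/2}+O_\prec(\eps)$. Since $\eps=N^{-\gamma}+N^{-(1-\gamma)/2}$, the
theorem follows from L\'evy's continuity theorem. \qed

\appendix

\section{The Dyson equation with $L$-flat self-energy}\label{app:MDE}

We use the balanced polar decomposition and the symmetrized operator $\Fc$ of
\cite{AEK19,AEK20}. Their spectral gap estimates are replaced by a rank argument of
Perron--Frobenius type, in the spirit of \cite{EHK,Gur}. The inequalities that bound $M$
are those of \cite[Appendix~A]{KN}.

The starting point is that \textbf{(A)} implies
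\begin{equation}\label{eq:up}
 \rank\Gamma[R]\ge\min\{n,\,1+\rank R\}\qquad\text{for }R\ge0,\ R\ne0 .
\end{equation}
Indeed, let $I:=\{k:r_{kk}>0\}$, so that $1\le\rank R\le|I|$. By \textbf{(A)},
$\rank\Gamma[R]\ge|J|$, where $J:=\{l:a_{kl}=1\text{ for some }k\in I\}$ contains $I$.
Since $A^L$ has positive entries, $J=I$ is possible only if $|I|=n$.

\begin{lem}\label{lem:ker}
Let $\Im z\ge0$, and let $M$ solve \eqref{eq:MDE} with $\Im M>0$. Suppose that
$R=M_1\Gamma[R]M_2$ with $R\ne0$ and $M_1,M_2\in\{M,M^*\}$. Then $R\in\CC\Im M$ and
$M_1\ne M_2$.
\end{lem}

\begin{proof}
Diagonalize $\Re M$ and $\Im M$ by a common congruence, and rescale. This gives $M=QUQ^*$
with $Q$ invertible, $U$ diagonal and unitary, and $W:=\Im U>0$. The map
$\Fc[X]:=Q^*\Gamma[QXQ^*]Q$ preserves positivity, satisfies \eqref{eq:up}, and is
self-adjoint for the Hilbert--Schmidt product. Equation \eqref{eq:MDE} becomes
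$-U^*=Q^*(z-K_0)Q+\Fc[U]$, and its imaginary part shows $\Fc[W]\le W$. Hence $\Fc$ maps
$\{X=X^*:-W\le X\le W\}$ into itself. Its powers are therefore bounded, and by
self-adjointness its norm is at most $1$.

Write $R=QXQ^*$. Then $X=U_1\Fc[X]U_2$ with $U_1,U_2\in\{U,U^*\}$. Thus
$\|\Fc[X]\|_{\HS}=\|X\|_{\HS}$, which forces $\Fc^2[X]=X$. Let $X'$ be $\Re X$ or $\Im X$.
After changing the sign of $X'$ if necessary, we can choose $s\ge0$ so that $Y:=sW-X'$ is
positive semidefinite and singular. Then $0\le\Fc^2[Y]\le Y$, so
$\rank\Fc^2[Y]\le\rank Y<n$. By \eqref{eq:up}, this is possible only if $Y=0$.

It follows that $X$ is a nonzero multiple of $W$, that is, $R\in\CC\Im M$. Moreover,
$W=\Fc^2[W]\le\Fc[W]\le W$, and so $W=U_1WU_2$. All these matrices are diagonal, hence
$U_1U_2=I_n$. If $U_1=U_2$, then $U$ is real, which contradicts $W>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:MDE}]
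The imaginary part of \eqref{eq:MDE} can be written in two ways:
\begin{equation}\label{eq:Im}
 \Im M=M\big(\Im z+\Gamma[\Im M]\big)M^*=M^*\big(\Im z+\Gamma[\Im M]\big)M .
\end{equation}
For $z\in\CC_+$ let $w_j>0$ be the diagonal entries of $\Im M$. By \textbf{(A)},
$\Gamma[\Im M]\ge c\diag(w_1,\dots,w_n)$. So \eqref{eq:Im} gives both
$w_j\ge c|M_{jk}|^2w_k$ and $w_k\ge c|M_{jk}|^2w_j$. Multiplying the two inequalities, we
find $|M_{jk}|^2\le1/c$ on $\CC_+$.

Let $M_0$ be a limit point of $M(E_0+\ii y)$ as $y\downarrow0$. It satisfies
$(E_0-K_0+\Gamma[M_0])M_0=-I_n$, so it is invertible and solves \eqref{eq:MDE}. The matrix
$P=\Im M_0\ge0$ has trace $n\pi\rho(E_0)>0$. By \eqref{eq:Im}, it lies in the kernels of
$\Bc_{M_0,M_0^*}$ and $\Bc_{M_0^*,M_0}$. In particular $\rank\Gamma[P]=\rank P$, and
\eqref{eq:up} gives $P>0$. Now (iii) follows from Lemma~\ref{lem:ker}.

The derivative of $M\mapsto M^{-1}+\Gamma[M]$ at $M_0$ is the invertible operator
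$-\Bc_{M_0,M_0}$. The implicit function theorem yields an analytic solution of
\eqref{eq:MDE} on a disc $|z-E_0|<2\delta$, with value $M_0$ at $E_0$. For small $\delta$
its imaginary part is positive definite, so by uniqueness it agrees with $M$ in $\CC_+$.
This proves (i).

Finally, the operator in (ii) depends continuously on $z$ and is invertible by
Lemma~\ref{lem:ker}. It tends to the identity as $\Im z\to\infty$. Its inverse is thus
bounded, by compactness.
\end{proof}

\section{Proof of Proposition~\ref{pr:LL}}\label{app:LL}

This is the usual continuity argument; see \cite{BGK} for Wigner matrices and \cite{AEKN}
for a much stronger result on Kronecker matrices. By taking adjoints, we may assume
$\Im z>0$. Throughout, $|\Re z-E_0|\le\delta$. Let $Z_p$, $D^{(p)}$, $\Delta_p$ be the
analogues of $Z$, $D^\circ$, $\Delta$ for the $p$-th row, and put
\[
 \Lambda:=\max_p\|G_{pp}-M\|,\qquad\Theta:=\max_p\big\|Z_p+\Gamma[D^{(p)}-D]\big\| .
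\]

\emph{Stability.} Suppose $\Lambda\le1$. Since $\|D\|\le\Lambda$, \eqref{eq:Delta} gives
\[
 G_{pp}-M=M\Delta_pG_{pp}=M\Gamma[D]M+O(\Lambda^2+\Theta).
\]
Averaging over $p$ and using Proposition~\ref{pr:MDE}(ii), we get
$\|D\|\lesssim\Lambda^2+\Theta$. We insert this back into the last display. Thus there is
$C_0\ge1$, independent of $z$ and $N$, such that
\begin{equation}\label{eq:boot}
 \Lambda\le\frac1{2C_0}\quad\Longrightarrow\quad
 \Lambda\le C_0(\Lambda^2+\Theta)\quad\Longrightarrow\quad\Lambda\le2C_0\Theta .
\end{equation}

\emph{Fluctuations.} Let $x$ be a vector of independent, centered, real or complex entries
with unit variance and with $2k$-th moments bounded by $\mu$, where $k\ge2$. Then every
deterministic matrix $\Rb$ satisfies \cite[Lemma~B.26]{BS}
\begin{equation}\label{eq:BS}
 \EE|x^*\Rb x-\Tr\Rb|^k\le C_{k,\mu}\|\Rb\|_{\HS}^k .
\end{equation}
Take for $x$ the vector of all $\sqrt Nx^{(\alpha)}_{p1}$ and
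$\sqrt N\,\overline{x^{(\alpha)}_{1p}}$ with $p\ge2$. The $(i,j)$ entry of
$\Yb^*\Gb^\circ\Yb$ equals $N^{-1}x^*\Lb_i^*\Gb^\circ\Lb_jx$, where the $\Lb_j$ are
deterministic block diagonal matrices of bounded norm. Also,
$\|\Gb^\circ\|_{\HS}^2=\Im\Tr\Gb^\circ/\Im z$ and $H_{11}-K_0\prec N^{-1/2}$. So for
$N^{-1}\le\Im z\le8C_0$, \eqref{eq:BS} yields
\[
 \EE_1\|Z\|^k\le C_k\Psi^k\big(1+\|\la\Gb^\circ\ra\|\big)^{k/2}.
\]
In this range $\|\la\Gb^\circ\ra\|\le C+\Lambda$ by \eqref{eq:Delta}. The same estimates
hold for every row, and $k$ is arbitrary. Therefore
\begin{equation}\label{eq:fluct}
 (1+\Lambda)^{-1/2}Z\prec\Psi,\qquad(1+\Lambda)^{-1/2}\Theta\prec\Psi .
\end{equation}

\emph{Continuity.} Fix $z$ as in the proposition and $0<\tau<\nu/2$. Join
$\Re z+8C_0\ii$ to $z$ by $O(N^3)$ points on the vertical segment, at spacing at most
$N^{-3}$. By \eqref{eq:fluct} and Markov's inequality,
$\Theta\le N^\tau\Psi(1+\Lambda)^{1/2}$ at all these points, except on an event whose
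probability decays faster than any power of $N$. We work outside this event.

At the first point, $\Lambda\le2/(8C_0)=1/(4C_0)$. Between consecutive points $\Lambda$
changes by $O(1/N)$, since the derivatives of $\Gb$ and $M$ are $O(N^2)$. Whenever
$\Lambda\le1/(2C_0)$ at one of the points, \eqref{eq:boot} improves this to
$\Lambda\le4C_0N^\tau\Psi\le1/(4C_0)$. By induction, $\Lambda\le4C_0N^\tau\Psi$ at $z$.

On the exceptional event we use the trivial bound $\Lambda\le2N$, and conclude that
$\Lambda\prec\Psi$. This bounds $G_{11}-M$ and $D$. Then \eqref{eq:fluct} bounds $Z$, and
\eqref{eq:Delta} bounds $D^\circ$ and $\Delta$. \qed

\end{document}
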